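# Density Approximations with Uniform Relative Error for Multivariate Affine Diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the transition density of an affine diffusion on the canonical state space lies between two constant multiples of its saddlepoint approximation. We also construct an explicit expansion in tilted moments whose relative error tends to zero at a polynomial rate. Both statements are uniform in the forward and backward variables, the time horizon and the model parameters. The constants depend only on the number $k$ of observed coordinates and on a lower bound $\delta$ for the Feller ratio. We require $\delta>k/2$ and show that this cannot be relaxed. For Heston's model it is the Feller condition. The results rest on a structure theorem, valid also for matrix-valued processes: under every exponential tilt, each linear functional of an affine diffusion contains a gamma variable of shape $\delta$ at its largest scale. We give applications to jump-diffusions, likelihood inference and option pricing.

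## 1. Introduction

Interest rates, default intensities and stock volatilities are driven by several factors, and the standard continuous-time models for them are affine. The moment generating function of an affine process is obtained from a system of Riccati equations (Duffie, Filipović and Schachermayer, 2003). Its transition density is rarely available. Yet the density is what enters likelihoods, posterior distributions and derivative prices.

Filipović, Mayerhofer and Schneider (2013), henceforth FMS, proposed to recover the density from polynomial moments by an orthogonal expansion around an auxiliary weight. They prove convergence in a weighted $\mathcal L^2$ space, under an integrability condition that links the weight to the unknown density. They leave open the questions of uniform convergence, of the choice of weight, and of matrix-valued state spaces. A likelihood in fact asks for more than uniform convergence. It is a product of densities, evaluated wherever the data fall and at whichever parameters the optimizer visits. The quantity to control is therefore the *relative* error, simultaneously in all arguments.

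This paper provides such control. Let $X$ be an affine diffusion on $\mathbb R^m_+\times\mathbb R^n$ with Feller ratio at least $\delta$. Let $g$ be the density of a nondegenerate $k$-dimensional linear image of $X_t$, and let $g^{(0)}$ be its saddlepoint approximation. We construct explicit corrections $g^{(J)}$ and prove, for $\delta>k/2$, that
$$
C^{-1}g^{(0)}\le g\le C\,g^{(0)},\qquad \Big|\frac{g^{(J)}}{g}-1\Big|\le C\,J^{-(2\delta-k)/3}
\tag{1.1}
$$
throughout the interior of the support, with $C=C(k,\delta)$.

These estimates (i) hold for all horizons and initial states, in the far tails, and up to the boundary; (ii) are uniform over all drifts, correlations and numbers of factors, and allow degenerate diffusion matrices; (iii) involve no weight to be chosen and no integrability condition to be checked; (iv) make $g^{(J)}$ positive from a universal order on; and (v) fail for $\delta\le k/2$. To our knowledge, even the first estimate in (1.1) is new for Heston's model. With some restrictions on the lower bound, the results extend to Wishart-type processes.

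Our approach is to tilt the law so that the point of evaluation becomes its mean, and to expand there. The main theoretical result, Theorem 3.1, shows that all tilted and standardized laws of all affine diffusions with Feller ratio at least $\delta$ lie in one compact class, which can be described explicitly.

Section 2 develops the approximation for a general random vector under three assumptions. Section 3 verifies them for affine diffusions. Section 4 discusses earlier work, Section 5 gives applications, and Section 6 concludes. The longer proofs are in Appendices A and B.

We write $(a)_j=a(a+1)\cdots(a+j-1)$ and $\mathbb H=\{z\in\mathbb C:\operatorname{Im}z>0\}$. Outside Appendix B, the letter $C$ denotes finite constants that depend only on $k$ and $\delta$.

## 2. Density Approximations

Let $Z$ be a random vector in $\mathbb R^k$ with nonsingular covariance matrix. Put $K(u)=\log\mathbb E[e^{u^\top Z}]$ and $\mathcal U=\{K<\infty\}$. Let $\mathcal S$ be the interior of the convex hull of the support of $Z$. For $u\in\mathcal U$, the tilted measure $\mathbb P_u$ has density $e^{u^\top Z-K(u)}$ with respect to $\mathbb P$.

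**Assumption 1.** The set $\mathcal U$ is open.

Then $\nabla K$ is a diffeomorphism from $\mathcal U$ onto $\mathcal S$ (Barndorff-Nielsen, 1978, Chapters 8 and 9). For $y\in\mathcal S$, let $\hat u$ solve $\nabla K(\hat u)=y$, and put $\Sigma=\nabla^2K(\hat u)$. The saddlepoint approximation is
$$
g^{(0)}(y)=(2\pi)^{-k/2}(\det\Sigma)^{-1/2}\,e^{K(\hat u)-\hat u^\top y}.
$$
Under $\mathbb P_{\hat u}$ the vector $W=\Sigma^{-1/2}(Z-y)$ is centered with identity covariance. Its radial moments
$$
M_j(y)=\mathbb E_{\hat u}\big[|W|^{2j}\big]
$$
are polynomials in the entries of $\Sigma^{-1}$ and the derivatives of $K$ at $\hat u$ up to order $2j$.

**Definition 2.1.** Let $\rho$ be a finite measure with compact support in $\mathbb R$, and let $[\lambda_-,\lambda_+]$ be the convex hull of $\operatorname{supp}\rho\cup\{0\}$. For $\delta>0$ we write $\rho\in\mathcal R_\delta$ if
$$
\rho(d\lambda)\ge\delta|\lambda|\,d\lambda\quad\text{on }[\lambda_-,\lambda_+].
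$$
A real random variable $Y$ is of *gamma type* $\delta$ if, for some $\rho\in\mathcal R_\delta$ and all $z$ near zero,
$$
\log\mathbb E\big[e^{z(Y-\mathbb EY)}\big]=K_\rho(z):=\int\frac{z^2}{1-\lambda z}\,\rho(d\lambda).
$$

The function $K_\rho$ is a Lévy–Khintchine exponent. An atom of $\rho$ at zero gives a Gaussian part. Each $\lambda\ne0$ gives compensated exponential jumps with mean $\lambda$, at rate $\lambda^{-2}\rho(d\lambda)$. The measure $\delta\lambda\,d\lambda$ on $[0,\lambda_+]$ has exponent $-\delta\log(1-\lambda_+z)-\delta\lambda_+z$. Thus $Y$ is the independent sum of $\lambda_+G$, $\lambda_-G'$ and an infinitely divisible remainder, where $G$ and $G'$ are gamma variables of shape $\delta$.

**Assumption 2.** For all $u\in\mathcal U$ and $\xi\in\mathbb R^k$, the variable $\xi^\top Z$ is of gamma type $\delta$ under $\mathbb P_u$.

**Assumption 3.** The vector $Z$ is infinitely divisible.

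We now define the expansion. Put $N=\lceil\delta\rceil$ and
$$
\chi(r)=(1-r^{2N})^{2N},\qquad q(r)=\frac{\sqrt{\delta+r^2}-\sqrt\delta}{\sqrt{\delta+r^2}+\sqrt\delta},\qquad L_J=\tfrac14\,\delta^{1/6}J^{1/3}.
$$
For $1\le j\le J$ define
$$
c_{J,j}=\frac{2^{1-k/2}(-\delta)^j}{j!\,\Gamma(j+k/2)}\sum_{n=j}^J\binom{n+j-1}{2j-1}\int_0^{L_J}r^{k-1}\chi(r/L_J)\,q(r)^n\,dr .
$$
These numbers depend on the model only through $k$ and $\delta$. The approximation of order $J$ is
$$
g^{(J)}(y)=g^{(0)}(y)\Big(1+\sum_{j=2}^Jc_{J,j}\big(M_j(y)-2^j(k/2)_j\big)\Big).
\tag{2.1}
$$
The subtracted terms are the radial moments of a standard normal vector. Outside $\mathcal S$ we set all densities and approximations equal to zero.

**Theorem 2.2.** *Suppose Assumptions 1 and 2 hold with $\delta>k/2$. Then $Z$ has a density $g$ that is continuous on $\mathcal S$, and the following estimates hold on $\mathcal S$ for all $J\ge1$.*

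*(i) We have $g\le Cg^{(0)}$ and $|g^{(J)}-g|\le CJ^{-(2\delta-k)/3}g^{(0)}$.*

*(ii) If $\delta\ge k+7$, then $|g/g^{(0)}-1|\le C_k/\delta$, where $C_k$ depends only on $k$.*

*(iii) If Assumption 3 holds, or $k=1$, or $\delta\ge\delta_0(k):=\max(k+7,2C_k)$, then both estimates in (1.1) hold.*

The proof is given in Appendix A. Note that for $k/2<\delta\le k$ the characteristic function need not be integrable, and $g$ may be unbounded at the boundary of $\mathcal S$.

## 3. Affine Models

We treat vector-valued and matrix-valued models together. Let $V_+$ be a product of $m$ spaces of real symmetric matrices, of sizes $n_1,\dots,n_m$, with the trace inner product. Let $\mathcal K\subset V_+$ be the product of the positive semidefinite cones. The state space is
$$
\mathcal D=\mathcal K\times\mathbb R^n\subset V=V_+\times\mathbb R^n .
$$
We write $u=(u_1,\dots,u_m,u_R)$ and identify $V_+$ with $V_+\times\{0\}$. The *canonical* case is $n_1=\dots=n_m=1$.

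An affine diffusion is a continuous $\mathcal D$-valued solution $X$ of the martingale problem for the second-order operator $\mathcal A$ determined by
$$
\mathcal Ae^{\langle u,\cdot\rangle}(x)=\big(\langle u_R,a\,u_R\rangle+\langle b,u\rangle+\langle x,Q(u,u)+\mathcal Bu\rangle\big)e^{\langle u,x\rangle}.
$$
Here $a$ is positive semidefinite and $b\in\mathcal D$. The symmetric bilinear map $Q:V\times V\to V_+$ satisfies $Q(u,u)\in\mathcal K$ and has the form
$$
Q_i(u,u)=u_i\alpha_iu_i+u_iG_i(u_R)+G_i(u_R)^\top u_i+H_i(u_R,u_R),
\tag{3.1}
$$
with $\alpha_i$ positive semidefinite, $G_i$ linear and $H_i$ bilinear. The linear map $\mathcal B$ leaves $V_+$ invariant and is quasi-monotone there:
$$
\langle x,\mathcal Bv\rangle\ge0\quad\text{whenever }x,v\in\mathcal K\text{ and }\langle x,v\rangle=0.
\tag{3.2}
$$
In the canonical case these are the admissibility conditions of Duffie, Filipović and Schachermayer (2003) for diffusions. The matrix case includes Wishart processes and the stochastic volatility models built on them.

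We say that $X$ has *Feller ratio at least* $\delta$ if
$$
b_i-\delta\alpha_i\ \text{ is positive semidefinite for }i=1,\dots,m.
\tag{3.3}
$$
In the canonical case the largest such $\delta$ is $\min_ib_i/\alpha_i$. This is the ratio that appears in the density criterion of FMS.

### 3.1. Affine Transform Formula

Fix $t>0$ and $X_0=x_0\in\mathcal D$. With jumps in mind, we also allow finitely many deterministic *shifts*: at times $s_l\in(0,t]$ the process is displaced by vectors $x_l\in\mathcal D$. Put $s_0=0$. The Riccati equations are
$$
\begin{aligned}
\partial_s\phi&=\langle\psi_R,a\,\psi_R\rangle+\langle b,\psi\rangle,&\phi(0)&=0,\\
\partial_s\psi&=Q(\psi,\psi)+\mathcal B\psi,&\psi(0)&=u.
\end{aligned}
$$
Whenever $u\in V$ and the solution exists on $[0,t]$, we have
$$
\log\mathbb E\big[e^{\langle u,X_t\rangle}\big]=\phi(t,u)+\sum_{l\ge0}\langle x_l,\psi(t-s_l,u)\rangle;
\tag{3.4}
$$
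see Lemma B.2. The derivatives in $u$ solve linear equations recursively. Hence the moments in (2.1) are available without Fourier inversion.

### 3.2. Structure and Approximation of Affine Transition Laws

**Theorem 3.1.** *Suppose (3.3) holds for some $\delta>0$. For every linear map $\Pi:V\to\mathbb R^k$, the vector $Z=\Pi X_t$ satisfies Assumptions 1 and 2 with this $\delta$. In the canonical case it also satisfies Assumption 3.*

The proof is given in Appendix B. By Lemma A.1, every linear functional $Y$ of $X_t$ therefore satisfies
$$
\big|\mathbb E[e^{\mathrm iY}]\big|\le(1+\operatorname{Var}Y/\delta)^{-\delta/2},
$$
and the same holds under every tilt. The gamma distribution attains equality. Combining Theorems 2.2 and 3.1 gives our main result.

**Theorem 3.2.** *Let $X$ have Feller ratio at least $\delta>k/2$, and let $Z=\Pi X_t\in\mathbb R^k$ have nonsingular covariance matrix. Then $Z$ has a density that is continuous on $\mathcal S$, and statements (i) and (ii) of Theorem 2.2 hold. If $\mathcal D$ is canonical, or $k=1$, or $\delta\ge\delta_0(k)$, then (1.1) holds. The constants do not depend on $t$, $x_0$, the shifts, $\Pi$, the dimension of $X$, or the parameters.*

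Taking $\Pi$ to be the identity gives the transition density itself. Nonsingularity of the covariance matrix is necessary for a density to exist. The other hypothesis is sharp as well.

**Proposition 3.3.** *If $0<\delta\le k/2$, no bound $g\le Cg^{(0)}$ holds for all nondegenerate $k$-dimensional marginals of canonical affine diffusions with Feller ratio $\delta$.*

*Proof.* Let $B$ and $B'$ be independent Brownian motions in $\mathbb R$ and $\mathbb R^k$. Starting from zero, consider
$$
dV=\delta\,ds+\sqrt{2V}\,dB,\qquad dY=-\kappa Y\,ds+\sqrt{2\kappa V}\,dB'.
$$
Given the path of $V$, the vector $Z=Y_1$ is centered normal with covariance $I_\kappa\,\mathrm{Id}$, where $I_\kappa=\int_0^12\kappa e^{-2\kappa(1-s)}V_s\,ds$. By symmetry $\hat u=0$ at $y=0$, so that
$$
\lim_{y\to0}\frac{g(y)}{g^{(0)}(y)}=\mathbb E[I_\kappa]^{k/2}\,\mathbb E\big[I_\kappa^{-k/2}\big].
$$
As $\kappa\to\infty$, we have $\mathbb E[I_\kappa]\to\delta$ and $I_\kappa\to V_1$ almost surely. The variable $V_1$ is gamma distributed with shape $\delta\le k/2$, so $\mathbb E[V_1^{-k/2}]=\infty$. By Fatou's lemma the ratio is unbounded in $\kappa$. ∎

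## 4. Relation to Existing Approximations

The Hermite expansion of Aït-Sahalia (2002) converges in absolute error at a fixed horizon, for scalar diffusions. The multivariate expansions of Aït-Sahalia (2008) and Li (2013) are asymptotic as the horizon shrinks. These methods apply to non-affine models, which ours does not. FMS work at a fixed horizon, and we keep their idea of using the exact moments of affine processes. Their density criterion was extended by Friesen, Jin, Kremer and Rüdiger (2020), whose estimates concern smoothness and boundedness rather than relative error.

The approximation $g^{(0)}$ goes back to Daniels (1954), and expanding the tilted law at its mean is classical (Barndorff-Nielsen and Cox, 1979; Jensen, 1995). Aït-Sahalia and Yu (2006) apply saddlepoint methods to Markov processes, and Glasserman and Kim (2009) to affine models. The known relative error bounds that we are aware of concern large samples, small times, or tails under shape conditions on the density (Barndorff-Nielsen and Klüppelberg, 1999). For the Heston log price with fixed parameters and horizon, Friz, Gerhold, Gulisashvili and Sturm (2011) obtain precise tail asymptotics. Theorem 3.2 involves no asymptotic regime. Its part (ii) shows that the Feller ratio plays the role of the sample size.

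Theorem 3.1 has precedents in one-factor models with explicit transforms. Pitman and Yor (1982) treat functionals of squared Bessel processes, and del Baño Rollin, Ferreiro-Castilla and Utzet (2009) factorize the Heston moment generating function. Exponents of the form $K_\rho$ correspond to completely monotone Lévy densities (Rogers, 1983; Bondesson, 1992). Boyarchenko and Levendorskii (2019) use analytic continuation into cones, and deformation of the inversion contour, for numerical work with affine and other models. What we add is the representation for arbitrary interacting factors and, above all, the lower bound on $\rho$. That bound is the source of all uniformity in this paper.

Several techniques are borrowed. Riccati solutions are rescaled by their size in FMS, and our choice of rescaling points follows the doubling method of Poláčik, Quittner and Souplet (2007). Positivity of infinitely divisible densities is studied by Sharpe (1969). The coefficients $c_{J,j}$ come from the classical summation of power series by conformal mapping.

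## 5. Applications

In this section $\varepsilon_J=CJ^{-(2\delta-k)/3}$ is the bound from (1.1), and $J$ is large enough that $\varepsilon_J\le1/2$.

### 5.1. Heston's Model and Wishart Volatility

In Heston's model the variance follows $dV=\kappa(\theta-V)\,ds+\sigma\sqrt V\,dB$, so that $\delta=2\kappa\theta/\sigma^2$. For any correlation in $(-1,1)$, the variance and the log price have nonsingular covariance. Hence (1.1) holds for their joint density under the Feller condition $2\kappa\theta>\sigma^2$.

For the log price alone, $4\kappa\theta>\sigma^2$ suffices. The same is true for the integrated variance, which can be adjoined as a real coordinate.

A Wishart process with $p$ degrees of freedom has $\delta=p/2$. So (1.1) holds for the log price in the model of Da Fonseca, Grasselli and Tebaldi (2008) whenever $p>1$.

### 5.2. Jump-Diffusions

Add to a canonical affine diffusion a compound Poisson process with jumps in $\mathcal D$ and constant intensity. This covers the basic affine jump-diffusion used by FMS, and the usual extensions of Heston's model with jumps in price and variance.

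The plain saddlepoint approximation cannot be uniformly accurate here. If $Z$ is a standard normal variable plus a Poisson$(1)$ number of symmetric jumps $\pm h$, then $g(0)/g^{(0)}(0)\ge e^{-1}\sqrt{1+h^2}$. Conditioning on the jumps restores uniformity.

**Corollary 5.1.** *Suppose that the model without jumps satisfies the hypotheses of Theorem 3.2. Let $\bar g^{(J)}$ be the expectation of (2.1) over the jump times and sizes, these being treated as shifts in (3.4). Then $\Pi X_t$ has a density $g$ with*
$$
(1-\varepsilon_J)\,g\le\bar g^{(J)}\le(1+\varepsilon_J)\,g .
$$

*Proof.* Given the jumps, $X$ is a diffusion with shifts. Shifts can only increase the variance of a linear functional (Remark B.4), so the conditional covariance is nonsingular. Apply Theorem 3.2 conditionally and take expectations. The constants do not depend on the shifts. ∎

### 5.3. Likelihood-based Inference

Consider any family of canonical affine diffusions of dimension $k$, with Feller ratios at least $\delta>k/2$ and nonsingular transition covariances. Let $\ell_n$ be the likelihood of $n$ observed transitions, and let $\ell_n^{(J)}$ be its approximation by (2.1).

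**Corollary 5.2.** *For all parameters, observation times and data, $\ell_n$ and $\ell_n^{(J)}$ vanish together, and otherwise*
$$
|\log\ell_n^{(J)}-\log\ell_n|\le2n\varepsilon_J .
$$
*A maximizer of $\ell_n^{(J)}$ maximizes $\log\ell_n$ up to $4n\varepsilon_J$. For any prior with a proper posterior, the exact and approximate posterior densities differ by a factor of at most $e^{4n\varepsilon_J}$.*

*Proof.* Apply $|\log(1+x)|\le2|x|$, valid for $|x|\le1/2$, to each factor of the likelihood. The other two claims follow at once. ∎

All these errors vanish if $J$ grows faster than $n^{3/(2\delta-k)}$. This requires neither stationarity, nor a compact parameter set, nor a correctly specified model.

### 5.4. Option Pricing

Suppose (1.1) holds. For every payoff $h\ge0$, the integral $\int hg^{(J)}$ lies between $(1-\varepsilon_J)\mathbb E[h(Z)]$ and $(1+\varepsilon_J)\mathbb E[h(Z)]$. Call and put prices thus have the same relative error bound at all strikes and maturities. The choice $h=1$ shows that $g^{(J)}$ has total mass within $\varepsilon_J$ of one.

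## 6. Discussion

For canonical affine diffusions, one number, the Feller ratio, decides whether moment-based density approximations around the saddlepoint are uniformly accurate.

The results have limitations. Unlike the expansion of FMS, formula (2.1) requires a convex minimization to find $\hat u$ at each point. The constant in the lower bound is obtained by compactness and is not explicit. We have not tuned the coefficients $c_{J,j}$ for low orders, we report no numerical experiments, and we do not claim that the exponent $(2\delta-k)/3$ is optimal. Jumps with state-dependent intensity are not covered. For matrix-valued models with $k\ge2$ and $k/2<\delta<\delta_0(k)$, we prove the upper bound and the convergence of the expansion, but the lower bound remains open.

## Appendix A. Proofs for Section 2

Let $\mathcal C(k,\delta)$ be the set of centered laws on $\mathbb R^k$ with identity covariance whose one-dimensional projections are all of gamma type $\delta$. Under Assumptions 1 and 2, the law of $W$ belongs to $\mathcal C(k,\delta)$ for every $y\in\mathcal S$. The standard normal law belongs to it too.

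### A.1. Variables of Gamma Type

**Lemma A.1.** *(a) Let $Y$ be centered and of gamma type $\delta$, with variance $\sigma^2$. Then $\delta(\lambda_+^2+\lambda_-^2)\le2\rho(\mathbb R)=\sigma^2$. For real $r$ we have $\mathbb E[e^{\mathrm irY}]=e^{K_\rho(\mathrm ir)}$ and*
$$
|e^{K_\rho(\mathrm ir)}|\le(1+\sigma^2r^2/\delta)^{-\delta/2}.
$$
*(b) Let $\rho_n\in\mathcal R_\delta$. If $K_{\rho_n}$ converges uniformly on a complex neighborhood of zero, the limit is $K_\rho$ for some $\rho\in\mathcal R_\delta$. The set $\mathcal C(k,\delta)$ is weakly compact.*

*Proof.* (a) The first claim follows from Definition 2.1, and the second by analytic continuation. Put $\Lambda=\max(\lambda_+,-\lambda_-)$. Split off from $\rho$ the measure $\delta|\lambda|\,d\lambda$ on the longer side of zero, which has mass $\delta\Lambda^2/2$. Then
$$
-\operatorname{Re}K_\rho(\mathrm ir)=\int\frac{r^2\rho(d\lambda)}{1+\lambda^2r^2}\ge\frac\delta2\log(1+\Lambda^2r^2)+\frac{r^2(\sigma^2-\delta\Lambda^2)}{2(1+\Lambda^2r^2)} .
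$$
Applying $x\ge\log(1+x)$ to the last term bounds this from below by $\frac\delta2\log(1+\sigma^2r^2/\delta)$.

(b) The masses of the $\rho_n$ are bounded, and hence by (a) so are their supports. Let $\rho$ be a weak limit point. Each point of $\operatorname{supp}\rho$ is a limit of points of $\operatorname{supp}\rho_n$ along the subsequence. So the lower bound passes to the limit, and $\rho\in\mathcal R_\delta$. The set $\mathcal C(k,\delta)$ is tight, and the same argument applied to each projection shows that it is closed. ∎

### A.2. Fourier Inversion near the Mean

For $W$ with law in $\mathcal C(k,\delta)$ and $L>0$, put
$$
f_L(y)=(2\pi)^{-k}\int_{|\xi|\le L}\chi(|\xi|/L)\,\mathbb E\big[e^{\mathrm i\xi^\top(W-y)}\big]\,d\xi .
$$

**Lemma A.2.** *Let $\delta>k/2$. On the ball $|y|<1/32$ the vector $W$ has a continuous density $f$. It satisfies $f\le C$ and $|f_L-f|\le CL^{k-2\delta}$ for $L\ge1$.*

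*Proof.* Fix a unit vector $\omega$. Let $\rho$ be the measure of $\omega^\top W$, which has mass $1/2$, and put $p=\omega^\top y$. In polar coordinates, we must study
$$
I_L=\int_0^Lr^{k-1}\chi(r/L)\,e^{K_\rho(\mathrm ir)-\mathrm irp}\,dr .
$$
Replacing $\omega$ by $-\omega$ conjugates $I_L$. We may therefore assume that $\ell:=-\lambda_-\le\lambda_+\le\delta^{-1/2}$. With $1/0=\infty$, define
$$
\Omega=\{z=x+\mathrm i\eta:\ \eta\ge0,\ 0\le x\le\tfrac14\min(\eta,1/\ell)\},
$$
and let $\gamma$ be the right edge of $\Omega$.

*Step 1: a bound on $\Omega$.* For $z\in\Omega$ and $\lambda\in[-\ell,\lambda_+]$,
$$
h_\lambda(z):=-\operatorname{Re}\frac{z^2}{1-\lambda z}=\frac{\eta^2-x^2+\lambda x|z|^2}{|1-\lambda z|^2}\ge\frac{\eta^2/2+\max(\lambda,0)\,x\eta^2}{5\max(1,\lambda^2\eta^2)}.
$$
Here we used $x\le\eta/4$ and $\ell x\le1/4$. In particular $\operatorname{Re}K_\rho\le0$ on $\Omega$.

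Now let $\eta\ge1$, and recall that $\delta>1/2$.

- If $|\lambda|\eta\le1$, then $h_\lambda\ge\eta^2/10\ge2x/5$.
- If $\lambda\eta>1$, then $h_\lambda\ge x/(5\lambda)\ge x\sqrt\delta/5$.
- If $\lambda\eta<-1$, then $h_\lambda\ge1/(10\lambda^2)\ge\sqrt\delta/(10\ell)\ge2x\sqrt\delta/5$.

In all cases $h_\lambda\ge x/8$. Hence
$$
\operatorname{Re}K_\rho(z)\le-x/16\qquad(z\in\Omega,\ \eta\ge1).
\tag{A.1}
$$

*Step 2: decay on $\gamma$.* We claim that
$$
|e^{K_\rho(z)}|\le C(1+\eta)^{-2\delta}e^{-x/32}\qquad(z\in\gamma).
\tag{A.2}
$$
This is clear for $\eta\le1$. For $1\le\eta\le1/\ell$ it follows from (A.1), because $x=\eta/4$.

For $\eta>\max(1,1/\ell)$ we have $x=1/(4\ell)$. Split off from $\rho$ the measure $\delta|\lambda|\,d\lambda$ on $[-\ell,\ell]$. It has mass $\delta\ell^2$ and exponent $-\delta\log(1-\ell z)-\delta\log(1+\ell z)$. We use $|1\pm\ell z|\ge\ell\eta$ for this part and $h_\lambda\ge x/8$ for the remainder. This gives
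$$
|e^{K_\rho(z)}|\le(\ell\eta)^{-2\delta}\exp\big(-\tfrac x8(\tfrac12-\delta\ell^2)\big)\le C\eta^{-2\delta}(4x)^{2\delta}e^{-x/16},
$$
which implies (A.2).

*Step 3: deformation.* Put $r=-\mathrm iz$. The integrand of $I_L$ is holomorphic near $\Omega$. So we may integrate along $\gamma$ up to height $L$, and then horizontally to $\mathrm iL$. Note that $|e^{-zp}|\le e^{x/32}$ on $\Omega$.

On the horizontal segment, $|\chi(r/L)|\le C(x/L)^{2N}$. By (A.1), this segment contributes at most $CL^{k-1-2N}\le CL^{k-2\delta}$.

On the part of $\gamma$ below height $L$, we have $|\chi(r/L)-1|\le C(\eta/L)^{2N}$. By (A.2) and $2\delta>k$, the integral
$$
I_\infty=\int_\gamma r^{k-1}e^{K_\rho(z)-zp}\,dr
$$
converges absolutely, and $|I_\infty|\le C$. Moreover,
$$
|I_L-I_\infty|\le CL^{k-2\delta}+C\int_0^L(\eta/L)^{2N}\eta^{k-1-2\delta}d\eta+C\int_L^\infty\eta^{k-1-2\delta}d\eta\le CL^{k-2\delta}.
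$$
Integrating over $\omega$, we find that $f_L$ converges uniformly on the ball, at the stated rate, to a function bounded by $C$. Since $f_L$ also converges to the law of $W$ in the sense of distributions, the limit is its density there. ∎

### A.3. Positivity

**Lemma A.3.** *Let $\mu$ be a centered infinitely divisible law on $\mathbb R^k$ with finite second moments. Suppose its Lévy measure $\nu$ gives mass $0$ or $\infty$ to every half-space $\{z:\omega^\top z>0\}$. Then $\operatorname{supp}\mu$ is convex.*

*Proof.* Let $T$ be the closed additive semigroup generated by $\operatorname{supp}\nu$ and the range of the Gaussian covariance. Every point of $\operatorname{supp}\nu\setminus\{0\}$ is a possible jump of a compound Poisson component of $\mu$. It follows that $\operatorname{supp}\mu+T\subset\operatorname{supp}\mu$.

The set $A=\{v:sv\in T\text{ for all }s\ge0\}$ is a closed convex cone. We show that $T=A$. Let $\pi$ be the orthogonal projection onto the complement of the subspace $A\cap(-A)$. Then $\pi T\subset T$, and $\pi A\subset A$ is a closed cone that contains no line.

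Suppose $z\in\operatorname{supp}\nu$ and $z\notin A$. Then $\pi z\notin\pi A$. So there is $\omega=\pi\omega$ with $\omega^\top z>0$ and $\omega^\top v<0$ for all nonzero $v\in\pi A$. The half-space of $\omega$ has positive, hence infinite, $\nu$-mass. Therefore there are $z_n\in\operatorname{supp}\nu$ with $\omega^\top z_n>0$ and $\pi z_n\to0$. Along a subsequence, $\pi z_n/|\pi z_n|$ converges to a unit vector $v$. For each $s\ge0$, suitable integer multiples of $\pi z_n\in T$ converge to $sv$. Thus $v\in\pi A$ and $\omega^\top v\ge0$, a contradiction. Hence $T=A$.

Put $m_\epsilon=\int_{|z|>\epsilon}z\,\nu(dz)$. The convex sets $A-m_\epsilon$ increase as $\epsilon\downarrow0$, so the closure $S$ of their union is convex. A variable with law $\mu$ is the independent sum of three terms: the Gaussian part plus the jumps larger than $\epsilon$, which lies in $A$; the constant $-m_\epsilon$; and the compensated small jumps, which tend to zero in $\mathcal L^2$. It follows that $\operatorname{supp}\mu\subset S$.

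The first term has $0$ in its support. So $\operatorname{supp}\mu$ contains points $y_\epsilon-m_\epsilon$ with $y_\epsilon\to0$. It then contains $y_\epsilon+A-m_{\epsilon'}$ for all $\epsilon<\epsilon'$. Letting $\epsilon\downarrow0$ gives $S\subset\operatorname{supp}\mu$. ∎

**Lemma A.4.** *If $\delta>k/2$, then $f(0)\ge C^{-1}$ for all infinitely divisible laws in $\mathcal C(k,\delta)$.*

*Proof.* These laws form a weakly compact set. The value $f(0)$ is weakly continuous on it, being the uniform limit of the continuous functionals $f_L(0)$. So it suffices to prove $f(0)>0$ for each such law $\mu$.

The projections of the convolution power $\mu^{*s}$ have measures $s\rho\in\mathcal R_{s\delta}$. The rate of their positive jumps is $s\int_{\lambda>0}\lambda^{-2}\rho(d\lambda)$. This is zero if $\lambda_+=0$, and otherwise at least $s\delta\int_0^{\lambda_+}d\lambda/\lambda=\infty$. By Lemma A.3, $\mu^{*s}$ has convex support. Since $\mu^{*s}$ is centered and nondegenerate, its support contains a ball around zero.

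Choose $s\in(0,1)$ with $(1-s)\delta>k/2$. After scaling, Lemma A.2 shows that $\mu^{*(1-s)}$ has a continuous density $\tilde f$ near zero. Let $B$ be a small open ball around zero, contained in the supports of both $\mu^{*s}$ and $\mu^{*(1-s)}$. Then
$$
f(y)\ge\int_B\tilde f(y-z)\,\mu^{*s}(dz)
$$
for almost all small $y$, and by continuity for $y=0$. The set $\{z\in B:\tilde f(-z)>0\}$ is open and nonempty, so it has positive $\mu^{*s}$-measure. Hence $f(0)>0$. ∎

### A.4. Proof of Theorem 2.2

By Lemma A.1(a) and $2\delta>k$, the characteristic function of $Z$ is square integrable. So $Z$ has a density $g$, and it is carried by $\mathcal S$. Fix $y\in\mathcal S$ and apply Lemma A.2 to $W$ under $\mathbb P_{\hat u}$. Undoing the tilt and the standardization shows that $g$ has a continuous version near $y$, and that
$$
g(y)/g^{(0)}(y)=R(W):=(2\pi)^{k/2}f(0).
$$
In particular $g\le Cg^{(0)}$.

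*The expansion.* Write $K_\omega$ for the exponent of $\omega^\top W$. Let $\Phi(r)$ be the average of $e^{K_\omega(\mathrm ir)}$ over the unit sphere. Then
$$
(2\pi)^{k/2}f_L(0)=\frac{2^{1-k/2}}{\Gamma(k/2)}\int_0^Lr^{k-1}\chi(r/L)\Phi(r)\,dr,
\tag{A.3}
$$
and for $r$ near zero,
$$
\Phi(r)=\sum_{j\ge0}\frac{(-r^2/4)^jM_j}{j!\,(k/2)_j}.
$$
Substitute $z=2\sqrt\delta\,\tau/(1+\tau^2)$ with $|\tau|<1$, and write $\lambda=\delta^{-1/2}\cos\vartheta$. This gives
$$
\frac{z^2}{1-\lambda z}=\frac{4\delta\tau^2}{(1+\tau^2)(1-\tau e^{\mathrm i\vartheta})(1-\tau e^{-\mathrm i\vartheta})}.
$$
Each factor in the denominator has modulus at least $1-|\tau|$. One of them has modulus at least $1/2$: the first if $|\operatorname{Im}\tau|<1/2$, and one of the other two otherwise. Since $\rho$ has mass $1/2$, we obtain, for $|\tau|=e^{-h}$,
$$
|K_\omega(z)|\le4\delta|\tau|^2(1-|\tau|)^{-2}\le4\delta/h^2 .
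$$
The spherical average of $e^{K_\omega(z)}$ is even in $\tau$. It is therefore a holomorphic function $\sum_ne_nq^n$ of $q=-\tau^2$ on the unit disc. At $z=\mathrm ir$ we have $q=q(r)$ and $r^2=4\delta q/(1-q)^2$. Substituting this into the series for $\Phi$ gives $e_0=1$ and
$$
e_n=\sum_{j=1}^n\binom{n+j-1}{2j-1}\frac{(-\delta)^jM_j}{j!\,(k/2)_j}\qquad(n\ge1).
$$
Cauchy's estimate with $h=(4\delta/n)^{1/3}$ yields
$$
|e_n|\le\exp(2nh+4\delta/h^2)\le\exp(5\delta^{1/3}n^{2/3}).
$$
For $r\le L_J$, and for $J$ above a threshold that depends only on $\delta$,
$$
-\log q(r)\ge2(1+r^2/\delta)^{-1/2}\ge6(\delta/J)^{1/3}.
$$
Consequently $|e_n|\,q(r)^n\le\exp(-\delta^{1/3}n^{2/3})$ for all $n>J$.

Let $R_J(W)$ be the right side of (A.3) with $L=L_J$ and with $\Phi$ replaced by $\sum_{n\le J}e_nq^n$. It equals $\sum_{j=1}^Jc_{J,j}M_j$ plus a term that does not depend on $W$. By Lemma A.2,
$$
|R_J(W)-R(W)|\le CL_J^{k-2\delta}+CL_J^k\sum_{n>J}e^{-\delta^{1/3}n^{2/3}}\le CJ^{-(2\delta-k)/3}.
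$$
The final bound extends to the finitely many smaller $J$, because each $M_j$ is bounded on $\mathcal C(k,\delta)$.

The same bound holds for a standard normal vector $W_0$, for which $R(W_0)=1$. The bracket in (2.1) equals $1+R_J(W)-R_J(W_0)$, since the terms with $j=1$ cancel. This proves (i).

*Large $\delta$.* From $|\lambda|\le\delta^{-1/2}$ we get
$$
0\le\operatorname{Re}K_\omega(\mathrm ir)+\frac{r^2}2\le\frac{r^4}{2\delta},\qquad|\operatorname{Im}K_\omega(\mathrm ir)|\le\frac{r^3}{2\sqrt\delta}.
$$
The bound in Lemma A.1(a) decreases in $\delta$. So for $\delta\ge k+7$,
$$
\big|\operatorname{Re}e^{K_\omega(\mathrm ir)}-e^{-r^2/2}\big|\le\frac1\delta\Big(\frac{r^4}2+\frac{r^6}8\Big)\Big(1+\frac{r^2}{k+7}\Big)^{-(k+7)/2}.
$$
The right side is integrable against $r^{k-1}dr$, and Fourier inversion gives (ii).

*The lower bound.* Exponential tilts and affine maps preserve infinite divisibility, and every law in $\mathcal C(1,\delta)$ is infinitely divisible. So $R(W)\ge C^{-1}$ in the first two cases of (iii), by Lemma A.4. In the third case $R(W)\ge1/2$ by (ii). Together with (i), this proves (iii). ∎

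## Appendix B. Proof of Theorem 3.1

### B.1. Real Solutions

**Lemma B.1.** *Let $E_1,\dots,E_m$ be continuous real matrix-valued functions, and let $h$ be continuous and $\mathcal K$-valued. If a $V_+$-valued function $v$ solves*
$$
v'=\mathcal Bv+(v_iE_i+E_i^\top v_i)_{i\le m}+h,\qquad v(0)\in\mathcal K,
$$
*then $v$ stays in $\mathcal K$.*

*Proof.* If $x,v\in\mathcal K$ and $\langle x,v\rangle=0$, then $x_iv_i=0$ for all $i$. So the linear part of the equation is quasi-monotone in the sense of (3.2). For a quasi-monotone, locally Lipschitz vector field, a supersolution that starts above a solution stays above it (Volkmann, 1973). Compare $v$ with the zero solution. ∎

By (3.1), for $v\in V_+$ and any continuous real $V$-valued function $p$, the term $Q(p,v)$ has the form of the middle term in this lemma.

**Lemma B.2.** *Assume (3.3). For $u\in V$, we have $\mathbb E[e^{\langle u,X_t\rangle}]<\infty$ if and only if $\psi(\cdot,u)$ exists on $[0,t]$. In that case (3.4) holds.*

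Statements of this kind are known; see Keller-Ressel and Mayerhofer (2015). We include a proof that covers boundary starting points and shifts.

*Proof.* Suppose the solution exists, and first assume there are no shifts. Then $\exp(\phi(t-s)+\langle\psi(t-s),X_s\rangle)$ is a positive local martingale. Stop it when $|X|$ reaches $n$, and use it to change the measure. Under the new measures, the drift and diffusion matrix of $X$ are affine with coefficients bounded uniformly in $n$. By Gronwall's inequality, the new probability of reaching $n$ before $t$ tends to zero. So the local martingale is a martingale. Successive conditioning at the shift times gives (3.4).

For the converse, put $\bar\psi(s)=e^{s\mathcal B}u$ and $v=\psi-\bar\psi\in V_+$. Then $v'=\mathcal Bv+Q(\psi,\psi)$, so $v\in\mathcal K$ by Lemma B.1. We have $2Q(\bar\psi,\bar\psi)+2Q(v,v)-Q(\psi,\psi)\in\mathcal K$. Also $\operatorname{tr}(v_i\alpha_iv_i)\le\operatorname{tr}(\alpha_iv_i)\operatorname{tr}v_i$. Hence, by (3.3) and with a model-dependent constant $c$,
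$$
(\operatorname{tr}v)'\le c(1+\operatorname{tr}v)+2\delta^{-1}\langle b,v\rangle\operatorname{tr}v .
$$
So $\int\langle b,v\rangle\,ds$ diverges at an explosion time of $\psi$.

The set of initial values for which the solution exists on $[0,t]$ is open and contains zero. If $u$ is not in this set, let $\theta u$ be the first point of the segment $[0,u]$ outside it. For initial values $\theta'u$ with $\theta'<\theta$, the right side of (3.4) is at least $\int_0^t\langle b,v\rangle\,ds-c|u|$. By continuous dependence on the initial value and $\langle b,v\rangle\ge0$, this tends to infinity as $\theta'\uparrow\theta$. Jensen's inequality now gives $\mathbb E[e^{\langle u,X_t\rangle}]=\infty$. ∎

This proves Assumption 1, for $X_t$ and hence for $\Pi X_t$.

In the canonical case, dividing $a$, $b$ and all $x_l$ by an integer $j$ gives admissible parameters. The corresponding process exists (Duffie, Filipović and Schachermayer, 2003), and its exponent (3.4) is divided by $j$. This proves Assumption 3.

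### B.2. Complex Solutions

Fix $u\in V$ such that $\psi^0=\psi(\cdot,u)$ exists on $[0,t]$, and fix $\xi\in V$. Extend $Q$ and the inner product complex bilinearly. For small $z$ we have $\psi(s,u+z\xi)=\psi^0(s)+z\,w(s,z)$, where
$$
w'=z\,Q(w,w)+\mathcal B(s)w,\qquad w(0)=\xi,
\tag{B.1}
$$
and $\mathcal B(s)=\mathcal B+2Q(\psi^0(s),\cdot)$. The component $w_R$ is real and does not depend on $z$. Lemma B.1 applies with $\mathcal B(s)$ in place of $\mathcal B$. Put $t_l=t-s_l$ and
$$
P(z)=\int_0^t\langle b,w(s,z)\rangle\,ds+\sum_l\langle x_l,w(t_l,z)\rangle .
$$
By (3.4), the cumulant generating function of the centered variable $\langle\xi,X_t\rangle$ under the tilt $u$ is
$$
z\big(P(z)-P(0)\big)+z^2\int_0^t\langle w_R,a\,w_R\rangle\,ds .
$$
The last term adds an atom at zero to $\rho$, which preserves $\mathcal R_\delta$. So Assumption 2 follows from the next statement, which concerns only the equation (B.1).

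**Proposition B.3.** *There is $\rho\in\mathcal R_\delta$ with $z(P(z)-P(0))=K_\rho(z)$ near zero.*

*Proof.* We make two reductions, both justified by Lemma A.1(b) and continuous dependence for small $z$.

First, we may assume that every $\alpha_i$ is positive definite. Otherwise, replace $\alpha_i$ by $\alpha_i+\epsilon I$ in the term $zQ(w,w)$, replace $b_i$ by $b_i+\delta\epsilon I$, keep $\mathcal B(s)$ fixed, and let $\epsilon\downarrow0$.

Second, we may assume that the set of real $z$ for which $w$ explodes exactly at time $t$ is Lebesgue null. Indeed, the corresponding sets for different horizons $t'$ are disjoint, so all but countably many of them are null. We may replace $t$ by such a $t'<t$ and $t_l$ by $\min(t_l,t')$, and then let $t'\uparrow t$.

*Step 1: positivity.* Let $\operatorname{Im}z\ge0$, and write $w=p+\mathrm iv$. Then $v\in V_+$, $v(0)=0$, and
$$
v'=\mathcal B(s)v+Q\big(2(\operatorname{Re}z)\,p-(\operatorname{Im}z)\,v,\;v\big)+(\operatorname{Im}z)\,Q(p,p).
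$$
By Lemma B.1, $\operatorname{Im}w\in\mathcal K$ for as long as $w$ exists.

*Step 2: rescaling.* Let $z_n\to z_0\ne0$ with $\operatorname{Im}z_n\ge0$, and write $w_n=w(\cdot,z_n)$. Suppose that $A_n=|w_n(\sigma_n)|\to\infty$ at some times $\sigma_n$, and put
$$
U_n(\sigma)=A_n^{-1}w_n(\sigma_n+\sigma/A_n).
$$
Suppose also that the $U_n$ are uniformly bounded on intervals that exhaust an interval $I\ni0$. By (B.1) and the Arzelà–Ascoli theorem, a subsequence converges locally uniformly on $I$. The limit $U$ is bounded and satisfies
$$
U_R=0,\qquad|U(0)|=1,\qquad\operatorname{Im}U\in\mathcal K,\qquad U_i'=z_0\,U_i\alpha_iU_i .
$$
Choose $i$ with $U_i(0)\ne0$, and set $Y=\alpha_i^{1/2}U_i\alpha_i^{1/2}$. Then $Y'=z_0Y^2$, so $Y(\sigma)=Y(0)(\mathrm{Id}-z_0\sigma Y(0))^{-1}$. The eigenvalues of $Y(\sigma)$ are
$$
\frac{\eta}{1-z_0\sigma\eta},
\tag{B.2}
$$
where $\eta$ runs through the eigenvalues of $Y(0)$. They lie in the closed upper half-plane, because $(Y-Y^*)/2\mathrm i=\operatorname{Im}Y$ is positive semidefinite.

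At least one $\eta$ is nonzero. Otherwise $\operatorname{tr}\operatorname{Im}Y(0)=0$. Then $Y(0)$ would be real, symmetric and nilpotent, and hence zero.

*Step 3: no explosion for $z\in\mathbb H$.* Suppose $w(\cdot,z)$ explodes at or before $t$. Choose times $\sigma_n$ increasing to the explosion time at which $|w|$ equals its running maximum. Step 2 applies with $z_n=z$ and $I=(-\infty,0]$. As $\sigma\to-\infty$, a nonzero eigenvalue (B.2) is asymptotic to $1/(z|\sigma|)$. This has negative imaginary part, a contradiction.

So $P$ is holomorphic on $\mathbb H$. By Step 1,
$$
\operatorname{Im}P(z)\ge\int_0^t\langle b,\operatorname{Im}w(s,z)\rangle\,ds\ge0\qquad(z\in\mathbb H).
\tag{B.3}
$$

*Step 4: passing a real explosion.* Let $z_0$ be real, and suppose that $w(\cdot,z_0)$ explodes strictly before $t$. We claim that
$$
\liminf_{\mathbb H\ni z\to z_0}\operatorname{Im}P(z)\ge\pi\delta/|z_0| .
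\tag{B.4}
$$
Take $z_n\to z_0$ in $\mathbb H$ realizing the lower limit. Let $\sigma_n$ maximize $(t-s)|w_n(s)|$ over $[0,t]$. By continuous dependence on $z$, the maximum $(t-\sigma_n)A_n$ tends to infinity, and $\sigma_n$ stays away from zero. By maximality, $|w_n(s)|\le2A_n$ for $0\le s\le(t+\sigma_n)/2$. So Step 2 applies with $I=\mathbb R$.

Since $Y$ is bounded on $\mathbb R$, a nonzero $\eta$ cannot be real. Hence $\operatorname{Im}\eta>0$. Using (3.3), and that all eigenvalues (B.2) have nonnegative imaginary part, we obtain
$$
\int_{\mathbb R}\langle b,\operatorname{Im}U\rangle\,d\sigma\ge\delta\int_{\mathbb R}\operatorname{Im}\operatorname{tr}Y\,d\sigma\ge\delta\int_{\mathbb R}\frac{\operatorname{Im}\eta}{|1-z_0\sigma\eta|^2}\,d\sigma=\frac{\pi\delta}{|z_0|}.
$$
The integral in (B.3) is invariant under the rescaling. So (B.4) follows from Fatou's lemma.

*Step 5: real $z$.* Let $0\le\tilde z\le z$, and write $w$, $\tilde w$ for the two solutions. Their difference $d=w-\tilde w$ lies in $V_+$ and solves
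$$
d'=\mathcal B(s)d+\tilde z\,Q(w+\tilde w,d)+(z-\tilde z)\,Q(w,w).
$$
By Lemma B.1, $d\in\mathcal K$. Thus $\tilde w$ lies between $w(\cdot,0)$ and $w$ in the order of $\mathcal K$, and it exists at least as long as $w$ does. Changing the signs of $\xi$, $z$ and $w$ gives the corresponding statement for negative $z$. So the real $z$ for which $w$ exists on $[0,t]$ form an open interval $(z_-,z_+)$ containing zero.

*Step 6: the measure.* By Steps 3 and 5, the function $F(\zeta)=P(1/\zeta)-P(0)$ is holomorphic outside $[1/z_-,1/z_+]$, where $1/\infty=0$. It vanishes at infinity and satisfies $F(\bar\zeta)=\overline{F(\zeta)}$. By (B.3), $\operatorname{Im}F\le0$ on $\mathbb H$. The Nevanlinna representation gives a finite measure $\rho$ on $[1/z_-,1/z_+]$ with
$$
F(\zeta)=\int\frac{\rho(d\lambda)}{\zeta-\lambda}.
$$
Equivalently, $z(P(z)-P(0))=K_\rho(z)$.

By Stieltjes inversion, $\rho$ is the vague limit of $\pi^{-1}\operatorname{Im}F(\lambda-\mathrm i\epsilon)\,d\lambda$ as $\epsilon\downarrow0$. For almost every $\lambda\in[1/z_-,1/z_+]$, the solution with $z_0=1/\lambda$ explodes strictly before $t$, by our second reduction. Since $1/(\lambda-\mathrm i\epsilon)\in\mathbb H$, (B.4) and Fatou's lemma give
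$$
\rho(d\lambda)\ge\delta|\lambda|\,d\lambda\quad\text{on }[1/z_-,1/z_+].
$$
This interval contains the support of $\rho$, so $\rho\in\mathcal R_\delta$. ∎

This completes the proof of Theorem 3.1.

**Remark B.4.** The comparison in Step 5 does not use the two reductions, and it shows that $\partial_zw(s,0)\in\mathcal K$. A shift $x_l$ contributes $2\langle x_l,\partial_zw(t_l,0)\rangle\ge0$ to the variance of $\langle\xi,X_t\rangle$. This was used in Corollary 5.1.
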